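\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27truemm]{geometry}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pe}{\mathfrak{p}}
\newcommand{\qu}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\RRur}{\mathcal{R}^{\mathrm{ur}}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\iL}{\mathfrak{L}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\cyc}{\chi_{\mathrm{cyc}}}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\Image}{Im}
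\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Reg}{Reg}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[A direct proof of Kataoka's formula]{A direct proof of Kataoka's formula for Fitting ideals of two-variable Iwasawa modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kataoka expressed the Fitting ideals of two-variable Iwasawa modules over an imaginary quadratic field in terms of Katz $p$-adic $L$-functions.
We give a short proof of his theorem that starts from the classical properties of elliptic units.
It quotes no main conjecture, no general theorem on Euler systems, and no result on $\mu$-invariants.
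\end{abstract}

\maketitle

\section{Introduction}

Rubin \cite{Rub91} used elliptic units to relate the characteristic ideals of Iwasawa modules over an imaginary quadratic field to $p$-adic $L$-functions.
Johnson-Leung and Kings \cite{JK11} obtained an equivariant version, stated in terms of determinants of complexes.
From it, Kataoka \cite{Kat22} deduced a formula for the Fitting ideals of the Iwasawa modules themselves, parallel to the formula of Greither, Kataoka and Kurihara \cite{GKK} over totally real fields.
In this paper we prove Kataoka's formula directly.

Let $K$ be an imaginary quadratic field and let $p\geq 5$ be a prime with $p\OO_K=\pe\ol{\pe}$ split.
Let $L_\infty$ be the compositum of a finite abelian extension $L/K$ and the $\Z_p^2$-extension of $K$.
Write $\GG=\Gal(L_\infty/K)$ and $\RR=\Z_p[[\GG]]$.
Throughout, $\Sigma$ is a finite set of finite places of $K$ containing all those that ramify in $L_\infty$.
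For $S\subset\Sigma$, let $X_S$ be the Galois group over $L_\infty$ of its maximal abelian pro-$p$ extension unramified outside $S$.
The other symbols in the next two statements are recalled in Section \ref{sec:def}.

\subsection{$\Sigma_0$-ramified Iwasawa module}

The first formula concerns $\Sigma_0=\Sigma\setminus\{\ol{\pe}\}$.

\begin{thm}[{\cite[Theorem 1.1]{Kat22}}]\label{thm:A}
The following equality of ideals of $\RR$ holds:
\[
\Fitt_\RR(X_{\Sigma_0})=\iL_{\Sigma,\Sigma_0}\,\Fitt^{[2]}_\RR(\Z_p).
\]
\end{thm}

\subsection{$S$-ramified Iwasawa module}

By Lemma \ref{lem:shift}, Theorem \ref{thm:A} is the case $S=\Sigma_0$ of the main theorem.

\begin{thm}[{\cite[Theorem 1.3]{Kat22}}]\label{thm:B}
For every $S\subset\Sigma$ with $\pe\in S$ and $\ol{\pe}\notin S$,
\[
\Fitt_\RR(X_S)=\iL_{\Sigma,S}\,\Fitt^{[1]}_\RR(Z^0_{\Sigma\setminus S}).
\]
\end{thm}

Our proof has three steps.
\begin{itemize}
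\item[(i)] Counting dimensions over the residue fields shows that an extension of $Z^0_{\Sigma\setminus S}$ by $X_S$ is the cokernel of a square matrix $h$. It then suffices to show that the ratio $u$ of the $p$-adic $L$-function to $\det h$ is a unit.
\item[(ii)] The elliptic units give a polynomial vector in the kernel of a matrix with one more column than rows. Comparing it with the vector of maximal minors shows that $u$ is integral.
\item[(iii)] The analytic class number formula shows that $u$ is a unit.
\end{itemize}

Step (i) removes the second family of shifted Fitting ideals and the comparison of Grothendieck groups that are used in \cite{Kat22}.
Steps (ii) and (iii) replace the appeal to the main theorem of \cite{JK11}.
That theorem rests on the general theory of Euler systems \cite{Rub00}, on a main conjecture for each character, and on Gillard's theorem on $\mu$-invariants \cite{Gil85}, which is needed at the height one primes where $\RR$ is singular.
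Step (ii) makes no distinction between regular and singular primes.
Apart from standard facts on Galois cohomology, class groups and determinants, we quote only the properties of elliptic units listed in Theorem \ref{thm:units}.

\begin{rem}
Many ingredients come from earlier work.
The complex $C_{\Sigma,S}$ and the local factors $f_v$ are those of \cite{GKK} and \cite{Kat22}, and the one-variable analogue of (i) is in \cite{GKK}.
We use the Coleman map as in \cite{Kat22}.
Dividing the class number formulas of two fields, as we do in (iii), is taken from \cite{JK11}.

Step (ii) is a form of the method of Thaine, Kolyvagin and Rubin.
The relations in Lemma \ref{lem:koly} are those of a Kolyvagin system in the sense of Mazur and Rubin \cite{MR04}, and the use of an infinite tower to get such relations from norm compatibility is familiar from \cite{Rub00}.
Burns and Sano \cite{BS21} constructed Kolyvagin systems from determinants.
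Limits over auxiliary primes appear in Sweeting \cite{Swe}, and minors of matrices depending on an auxiliary variable appear in the recent preprint \cite{HR}.

The closest work is that of Bullach and Burns \cite{BB25}, who already removed the hypothesis on $\mu$-invariants, for all $p>3$.
They did so through a much more general theory, which uses exterior biduals, Stark systems and relative core vertices.
What we add is the short route through Lemmas \ref{lem:minors} and \ref{lem:koly}, which needs none of these.
\end{rem}

\subsection{Outline of this paper}

Section \ref{sec:def} contains the definitions, Section \ref{sec:alg} the linear algebra, and Section \ref{sec:coh} the facts on Galois cohomology.
The three steps are carried out in Section \ref{sec:main}.

\section{Definitions and preliminaries}\label{sec:def}

We write $G_F$ for the absolute Galois group of a field $F$.
For a finite place $v$ of $K$, we write $N(v)$ for its norm and $\sigma_v$ for an arithmetic Frobenius.
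For $v\nmid p$, a \emph{tame generator} at $v$ is an element of an inertia group that generates its maximal pro-$p$ quotient.

Let $\Z_p^{\mathrm{ur}}=W(\ol{\mathbb{F}}_p)$ and $\RRur=\Z_p^{\mathrm{ur}}[[\GG]]$.
Both $\RR$ and $\RRur$ are finite products of reduced local Cohen--Macaulay rings of dimension three.
So an element of the total ring of fractions lies in the ring as soon as it lies in every localization at a height one prime.
By faithful flatness, a fractional ideal of $\RR$ is determined by its extension to $\RRur$.
If $g\in\GG$ has infinite order, then $g-1$ is a non-zero-divisor in $\RR$ and in $\RR/p^n$.
The sign $\sim$ means equality up to a unit.

\subsection{Shifts of $\Fitt$}

Let $0\to U\to P_1\to\dots\to P_n\to X\to 0$ be an exact sequence of finitely generated torsion $\RR$-modules, where each $P_i$ has projective dimension at most one.
By definition \cite[Theorem 2.6]{Kat20},
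\[
\Fitt^{[n]}_\RR(X)=\Fitt_\RR(U)\prod_{i=1}^n\Fitt_\RR(P_i)^{(-1)^i}
\]
for any such sequence.

\subsection{Modules $Z^0$}

Let $\GG_v\subset\GG$ be the decomposition group at $v$ and let $Z_v=\Z_p[[\GG/\GG_v]]$.
For a non-empty finite set $V$ of finite places, $Z_V^0$ is the kernel of the augmentation $Z_V=\bigoplus_{v\in V}Z_v\to\Z_p$.
For $F\subset L_\infty$, we define $Z^0_V(F/K)$ in the same way from $\Gal(F/K)$.

The residue degree of every finite place in $L_\infty/K$ is divisible by $p^\infty$, so $Z_v$ is torsion.
If $v\mid p$, then $\GG_v$ is open and $Z_v$ is pseudo-null.

\begin{lem}\label{lem:shift}
$\Fitt^{[1]}_\RR(Z^0_{\{\ol{\pe}\}})=\Fitt^{[2]}_\RR(\Z_p)$.
\end{lem}

\begin{proof}
The group $\GG_{\ol{\pe}}$ has rank two.
As a quotient of $\widehat{\Z}\times\Z_p^\times$, it has two topological generators $g_1,g_2$.
Let $P_2=\RR/(g_1-1)$, with augmentation ideal $J$.
Then $(g_2-1)P_2\simeq P_2$ and $J/(g_2-1)P_2=Z^0_{\{\ol{\pe}\}}$.
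Choose a surjection $P_1=P_2^m\to J$.
Let $U$ be its kernel and let $U'$ be the kernel of $P_1\to Z^0_{\{\ol{\pe}\}}$.
Then $U'/U\simeq P_2$, so a presentation of $U'$ arises from one of $U$ by adding one generator and one relation.
Hence $\Fitt_\RR(U')=\Fitt_\RR(U)\Fitt_\RR(P_2)$.
Now divide by $\Fitt_\RR(P_1)$.
\end{proof}

\subsection{$p$-adic $L$-functions and elliptic units}

Let $\ff$ be an ideal prime to $p$.
The Katz measure $\mu_\ff\in\Z_p^{\mathrm{ur}}[[\Gal(K(\ff p^\infty)/K)]]$ is the measure $\mu(\ff\ol{\pe}^\infty)$ of \cite[II.4.14, II.6.7]{dS87}.
In the notation used there, it satisfies
\[
\Omega_p^{j-k}\varepsilon(\mu_\ff)=\Omega^{j-k}\Bigl(\frac{\sqrt{d_K}}{2\pi}\Bigr)^{j}G(\varepsilon)\Bigl(1-\frac{\varepsilon(\pe)}{p}\Bigr)L_{\infty,\ff\ol{\pe}}(\varepsilon^{-1},0)
\]
for Hecke characters $\varepsilon$ of conductor dividing $\ff p^\infty$ and type $(k,j)$, $k>0\geq j$.
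For type $(3,0)$ the Euler product converges and the right side is non-zero.
Such characters meet every irreducible component, so $\mu_\ff$ is a non-zero-divisor.

For $v\nmid p$, let $f_v\in\Frac(\RR)^\times$ be $(1-\sigma_vN(v)^{-1})/(1-\sigma_v)$ on the factors of $\Frac(\RR)$ where the inertia group at $v$ acts trivially, and $1$ on the others.

\begin{defn}\label{defn:L}
Choose $\ff$ with $L\subset K(\ff p^\infty)$ such that $\Sigma$ is the set of primes dividing $\ff p$.
Let $\LL_{\Sigma,S}\in\Frac(\RRur)^\times$ be the image of $\mu_\ff$ multiplied by $\prod_{v\in S\setminus\{\pe\}}f_v$.
Let $\iL_{\Sigma,S}$ be the invertible ideal of $\RR$ with $\iL_{\Sigma,S}\RRur=\LL_{\Sigma,S}\RRur$.
\end{defn}

This $\LL_{\Sigma,S}$ has the interpolation property by which it is defined in \cite{Kat22}.
The existence of $\iL_{\Sigma,S}$ is part of what we prove.

Let $\fa\nmid 6\ff p$ be a prime of $K$.
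The elliptic units $\Theta(1;\ff p^n,\fa)\in\OO_{K(\ff p^n)}^\times$, $n\geq1$, form a norm compatible system $\theta_\ff$ \cite[II.2.4, II.2.5]{dS87}.

\begin{thm}\label{thm:units}
Let $L_\infty=K(\ff p^\infty)$ and let $\Sigma$ be the set of primes dividing $\ff p$.

(1) If $\ff=\ff'v^m$ with $m\geq 1$ and $v\nmid\ff'$, then the norm of $\theta_\ff$ to $K(\ff'p^\infty)$ is $(1-\sigma_v^{-1})\theta_{\ff'}$.

(2) Let $F/K$ be a finite subextension of $L_\infty$ with group $G$, and let $\theta_F$ be the norm of $\theta_\ff$ to $F$.
For every character $\chi\neq1$ of $G$, up to a constant in $\Z[1/6]^\times$,
\[
\sum_{g\in G}\chi(g)^{-1}\log|g\theta_F|=(N(\fa)-\chi(\sigma_\fa))L'_\Sigma(\chi^{-1},0).
\]

(3) Let $\UU$ be the inverse limit of the $p$-adic completions of the groups $(F\otimes_KK_\pe)^\times$.
There is an injective $\RRur$-linear map $\Col\colon\RRur\otimes_\RR\UU\to\RRur$ with pseudo-null cokernel such that $\Col(\theta_\ff)\sim(N(\fa)-\sigma_\fa)\mu_\ff$.
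\end{thm}

Part (1) is the distribution relation \cite[II.2.5]{dS87}.
Part (2) is Kronecker's limit formula \cite[(15.5.1)]{Kato04}.
Part (3) is the construction of $\mu_\ff$ by Coleman power series \cite[II.4.12, II.4.14, III.1.3]{dS87}.

\section{Determinants and minors}\label{sec:alg}

\subsection{Determinants}

For a perfect complex $D$ with torsion cohomology, let $\delta(D)\in\Frac(\RR)^\times$ generate the inverse of its determinant \cite{KM76}.
Up to units, $\delta$ is multiplicative in distinguished triangles, and it commutes with ring homomorphisms that preserve non-zero-divisors.
For $[\RR^a\xrightarrow{h}\RR^a]$, it is $\det h$ if the degrees are $1,2$, and $(\det h)^{-1}$ if they are $0,1$.

For $x\in H^1(D)$, let $D/x$ be the cone of $x\colon\RR[-1]\to D$.
For a $d\times(d+1)$ matrix $A$, let $b(A)$ be the vector whose $j$th entry is $(-1)^{j-1}$ times the minor that omits column $j$.
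Then $Ab(A)=0$.
If $\Cok A$ is torsion, then $b(A)$ is a basis of the kernel of $A$ over $\Frac(\RR)$.
In that case, for $D=[\RR^{d+1}\xrightarrow{A}\RR^d]$ in degrees $1,2$, the definition of the determinant gives
\begin{equation}\label{eq:cayley}
\delta(D/x)\sim\alpha^{-1}\qquad\text{if } x=\alpha\, b(A),\quad \alpha\in\Frac(\RR)^\times.
\end{equation}

\subsection{A criterion for integrality}

We call a polynomial in $t_1,\dots,t_r$ \emph{multilinear} if it involves only the monomials $t_I=\prod_{i\in I}t_i$, $I\subset\{1,\dots,r\}$.
Put $t=\mathrm{diag}(t_1,\dots,t_r)$.

\begin{lem}\label{lem:minors}
Let $A,A',\Lambda,\Lambda'$ be matrices over $\RR$ of sizes $d\times(d+1)$, $d\times r$, $r\times(d+1)$, $r\times r$, with $\Cok A$ torsion.
Put
\[
M(t)=\begin{pmatrix}A&A'\\-t\Lambda&1-t\Lambda'\end{pmatrix},\qquad
M_\infty=\begin{pmatrix}A&A'\\ \Lambda&\Lambda'\end{pmatrix}.
\]
Let $z=\alpha\,b(A)\in\RR^{d+1}$ with $\alpha\in\Frac(\RR)^\times$, and assume that the entries of $\Lambda z$ are non-zero-divisors.
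Suppose that some vector $k(t)$ of multilinear polynomials over $\RR$ satisfies $M(t)k(t)=0$ and $k(0)=(z,0)$.
Then $\alpha\,b(M_\infty)$ has entries in $\RR$.
\end{lem}

\begin{proof}
The vector $k(t)-\alpha\,b(M(t))$ is multilinear, is killed by $M(t)$, and has no constant term.
Suppose that it is non-zero.
Choose a minimal $I$ for which the coefficient $(\xi,\nu)$ of $t_I$ is non-zero, and pick $i\in I$.
Apply $M(t)$ and take the coefficient of $t_I$.
By minimality the last $r$ rows give $\nu=0$, and then the first $d$ rows give $A\xi=0$.
So $\xi$ is a multiple of $z$.
The coefficient of $t_it_I$ in row $d+i$ gives $(\Lambda\xi)_i=0$.
Hence $\xi=0$, a contradiction.

Thus $k(t)=\alpha\,b(M(t))$.
The coefficient of $t_1\cdots t_r$ on the right is $\pm\alpha\,b(M_\infty)$.
\end{proof}

\section{Arithmetic complexes}\label{sec:coh}

Let $\Psi\colon G_K\to\RR^\times$ be the tautological character and let $\cyc$ be the cyclotomic character.
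Let $\bT$ be $\RR$ with $G_K$ acting through $\rho=\cyc\Psi^{-1}$.
Write $K_\Sigma$ for the maximal extension of $K$ unramified outside $\Sigma$, and $(-)^\vee$ for the Pontryagin dual.
We use four standard facts.

\smallskip
(C1) The complexes $\RG(K_\Sigma/K,\bT)$ and $\RG(K_v,\bT)$ are perfect and commute with derived base change to quotients of $\RR$ (\cite[4.2.9]{Nek06}, \cite[1.6.5]{FK06}).
Over a residue field their cohomology lies in degrees $0,1,2$.
By Tate's formulas, the Euler characteristic is $-1$ for the global complex and for $v\mid p$, and it is $0$ for $v\nmid p$.

\smallskip
(C2) For $\bT$ and its quotients, Poitou--Tate duality \cite[5.4.3]{Nek06} gives a triangle
\[
\RG(K_\Sigma/K,\bT)\to\bigoplus_{v\in\Sigma}\RG(K_v,\bT)\to\RG(K_\Sigma/K,\bT^\vee(1))^\vee[-2]\to.
\]
For $\bT$ itself, the third term has $H^1=X_\Sigma$ and $H^2=\Z_p$.
We have $H^0(K_v,\bT)=0$, $H^2(K_v,\bT)=Z_v$ and $H^1(K_\pe,\bT)=\UU$.
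The image of $H^1(K_v,\bT)$ in $X_\Sigma$ is generated by the decomposition groups above $v$.

\smallskip
(C3) For a finite subextension $F$ of $L_\infty/K$, Kummer theory gives $H^1(K_\Sigma/F,\Z_p(1))=\Z_p\otimes\OO_{F,\Sigma}^\times$ and an exact sequence
\[
0\to\Z_p\otimes\Cl(\OO_{F,\Sigma})\to H^2(K_\Sigma/F,\Z_p(1))\to Z^0_\Sigma(F/K)\to0.
\]
The limit is $0\to X'\to H^2(K_\Sigma/K,\bT)\to Z^0_\Sigma\to0$.
Here $X'$ is a quotient of the unramified Iwasawa module, so it is torsion \cite{Gre73}.
We write $\gamma\mapsto[\gamma]$ for the surjection $G_{L_\infty}\to X'$ of class field theory.

\smallskip
(C4) Let $Q$ be a finite set of primes outside $\Sigma$.
For $\bT$ and its quotients, there is a localization triangle \cite[7.8.8]{Nek06}
\[
\RG(K_\Sigma/K,\bT)\to\RG(K_{\Sigma\cup Q}/K,\bT)\to\bigoplus_{\qu\in Q}[\RR\xrightarrow{1-\sigma_\qu^{-1}}\RR]\to,
\]
with the last term in degrees $1,2$.
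On $H^1$, the second map evaluates a cocycle at chosen tame generators.
Over $(\Z/p^n)[\Gal(F/K)]$, the long exact sequence is the localization sequence of $\mu_{p^n}$ on $\operatorname{Spec}\OO_{F,\Sigma}$.
Its boundary map sends a prime above $Q$ to its class in $\Cl(\OO_{F,\Sigma})/p^n$, up to sign.

\smallskip
Recall also that a perfect complex $D$ over a local ring with residue field $\Bbbk$ has a free representative of rank $\dim H^i(D\otimes^{\mathbb{L}}\Bbbk)$ in each degree $i$.

\begin{lem}\label{lem:local}
For $v\nmid p$, the complex $\RG(K_v,\bT)$ has torsion cohomology, and $\delta(\RG(K_v,\bT))\sim f_v^{-1}$.
\end{lem}

\begin{proof}
We work over one local factor of $\RR$.
If the prime-to-$p$ part of inertia acts non-trivially, the complex is acyclic and $f_v=1$.
Otherwise we may compute with a Frobenius $\varphi$, a tame generator $\tau$, and the relation $\varphi\tau=\tau^{N(v)}\varphi$.
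With $s=\sum_{0\leq j<N(v)}\rho(\tau)^j$, the complex is
\[
\RR\xrightarrow{(\rho(\tau)-1,\ \rho(\varphi)-1)}\RR^2\xrightarrow{(\rho(\varphi)-s,\ 1-\rho(\tau))}\RR.
\]
Note that $\rho(\tau)^{N(v)-1}=1$.
So, in a factor of $\Frac(\RR)$, we have $s=N(v)$ if $\rho(\tau)=1$, and $s=1$ otherwise.
Hence $(\rho(\varphi)-1)/(\rho(\varphi)-s)=f_v$, and \eqref{eq:cayley} applies.
\end{proof}

\section{Fitting ideals of Iwasawa modules}\label{sec:main}

\subsection{Complex $C_{\Sigma,S}$}

Let $S$ be as in Theorem \ref{thm:B}.
Define $C_{\Sigma,S}$ by the triangle
\[
C_{\Sigma,S}\to\RG(K_\Sigma/K,\bT)\to\bigoplus_{v\in S}\RG(K_v,\bT)\to.
\]

\begin{prop}\label{prop:square}
The complex $C_{\Sigma,S}$ is represented by $[\RR^a\xrightarrow{h}\RR^a]$ in degrees $1,2$, and there is an exact sequence
\[
0\to X_S\to\Cok h\to Z^0_{\Sigma\setminus S}\to0.
\]
\end{prop}

\begin{proof}
By (C2) there is a second triangle
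\[
C_{\Sigma,S}\to\bigoplus_{v\in\Sigma\setminus S}\RG(K_v,\bT)\to\RG(K_\Sigma/K,\bT^\vee(1))^\vee[-2]\to.
\]
Reduce both triangles to a residue field of $\RR$.
Global invariants inject into local invariants.
So the first triangle gives $H^0=0$, because $S\neq\emptyset$.
Dually, the second gives $H^3=0$, because $S\neq\Sigma$.
The Euler characteristic is zero by (C1), since $S$ contains exactly one place above $p$.
This proves the first claim.

The second triangle also gives an exact sequence
\[
\bigoplus_{v\in\Sigma\setminus S}H^1(K_v,\bT)\to X_\Sigma\to\Cok h\to Z_{\Sigma\setminus S}\to\Z_p.
\]
The residue fields of $L_\infty$ have no extensions of degree $p$, so the decomposition groups in $X_\Sigma$ equal the inertia groups.
The cokernel of the first map is therefore $X_S$.
\end{proof}

\begin{thm}\label{thm:det}
$(\det h)\RRur=\LL_{\Sigma,S}\RRur$.
\end{thm}

This implies Theorem \ref{thm:B}.
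Indeed, it shows that $\det h$ is a non-zero-divisor and that $\iL_{\Sigma,S}=(\det h)$.
So $\Cok h$ is torsion of projective dimension at most one, and $\Fitt^{[1]}_\RR(Z^0_{\Sigma\setminus S})=(\det h)^{-1}\Fitt_\RR(X_S)$ by definition.

By (C1) and Definition \ref{defn:L}, it suffices to prove Theorem \ref{thm:det} when $L_\infty=K(\ff p^\infty)$ and $\Sigma$ is the set of primes dividing $\ff p$.
We assume this from now on.

\subsection{The element $u$}\label{subsec:u}

Choose $\fa$ as in Theorem \ref{thm:units} and a Frobenius $g_0\in G_K$ at $\fa$.
Put
\[
e=\rho(g_0)-1=\sigma_\fa^{-1}(N(\fa)-\sigma_\fa).
\]
No character of finite order kills $e$, so $e$ is a non-zero-divisor.

Call a $1$-cochain \emph{normalized} if it vanishes at $g_0$.
If $c$ is a cocycle for a character $\psi$ with values in a commutative ring, then
\[
c^\natural(g)=(\psi(g_0)-1)c(g)-(\psi(g)-1)c(g_0)
\]
is a normalized cocycle that depends only on the class of $c$.
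It is linear in $c$ and commutes with change of coefficients.
Let $z=\theta_\ff^\natural$, which represents $e\theta_\ff\in H^1(K_\Sigma/K,\bT)$.

In the continuous cochain complex of $\Gal(K_\Sigma/K)$ with values in $\bT$, replace the term of degree $0$ by zero and keep only the normalized cochains in degree $1$.
The resulting subcomplex $P$ lies in a triangle
\begin{equation}\label{eq:P}
P\to\RG(K_\Sigma/K,\bT)\to[\RR\xrightarrow{e}\RR]\to,
\end{equation}
with the last term in degrees $0,1$.
By (C1) there is a quasi-isomorphism to $P$ from a complex $[\RR^{d+1}\xrightarrow{A}\RR^d]$ in degrees $1,2$.
Let $c_1,\dots,c_{d+1}$ be the images of the basis vectors.
Over any quotient of $\RR$, the map $\xi\mapsto\sum\xi_jc_j$ identifies the kernel of $A$ with the normalized cocycles of $\Gal(K_\Sigma/K)$.
Moreover, $\Cok A$ maps onto $H^2(K_\Sigma/K,\bT)$ with kernel killed by $e$.
So $\Cok A$ is torsion by (C3).

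Since $\Col(z)\sim e^2\mu_\ff$ is a non-zero-divisor, we can define $u\in\Frac(\RR)^\times$ by
\begin{equation}\label{eq:u}
z=e\,u\,b(A).
\end{equation}

\begin{prop}\label{prop:ratio}
We have $u\det h\sim\LL_{\Sigma,S}$ over $\RRur$.
In particular, $u\RR$ does not depend on $\fa$, $g_0$ or $A$.
\end{prop}

\begin{proof}
By \eqref{eq:cayley} and \eqref{eq:P}, we have $\delta(P/z)\sim(eu)^{-1}$ and $\delta(\RG(K_\Sigma/K,\bT)/z)\sim(e^2u)^{-1}$.
At each height one prime of $\RRur$, the module $Z_\pe$ vanishes and $\Col$ is an isomorphism.
Hence $\delta(\RG(K_\pe,\bT)/z)\sim(e^2\mu_\ff)^{-1}$.
Now apply Lemma \ref{lem:local} and the triangles
\begin{gather*}
C_{\Sigma,\{\pe\}}\to\RG(K_\Sigma/K,\bT)/z\to\RG(K_\pe,\bT)/z\to,\\
C_{\Sigma,S}\to C_{\Sigma,\{\pe\}}\to\bigoplus_{v\in S\setminus\{\pe\}}\RG(K_v,\bT)\to.
\end{gather*}
They show that $C_{\Sigma,S}$ has torsion cohomology and that $\det h\sim u^{-1}\mu_\ff\prod_{v\in S\setminus\{\pe\}} f_v$.
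\end{proof}

It remains to prove that $u\in\RR^\times$.
This is the point at which \cite{Kat22} quotes \cite{JK11}.

\subsection{Integrality of $u$}

\begin{prop}\label{prop:int}
$u\in\RR$.
\end{prop}

We fix a height one prime $\fP$ of $\RR$ and show that $u\in\RR_\fP$, by induction on the number of primes dividing $\ff$.

Suppose first that $(Z_v)_\fP\neq0$ for some $v\in\Sigma$.
Then $v\nmid p$, and $\fP$ is a minimal prime of the $\Z_p$-flat ring $Z_v$.
So $p\notin\fP$, while $g-1\in\fP$ for all $g$ in the finite inertia group $I_v\subset\GG$.
Hence $\RR_\fP=\RR'_\fP$, where $\RR'=\Z_p[[\GG/I_v]]$ is the algebra attached to the prime-to-$v$ part $\ff'$ of $\ff$.
Let $P',z',u'$ be the objects attached to $\ff'$, and let $y=1-\sigma_v^{-1}$.
By (C4), $P\otimes^{\mathbb{L}}\RR'$ is an extension of $[\RR'\xrightarrow{y}\RR']$ by $P'$.
By Theorem \ref{thm:units}(1), $z$ maps to $yz'$.
The two factors $y$ cancel in $\delta(P/z)$, so $u$ maps to a unit multiple of $u'$, which is integral by induction.

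We may thus assume that $(Z_\Sigma)_\fP=0$.
For a prime $\fQ$ of height at most one, $\RR/\fQ$ is not a quotient of $\Z_p$.
Consequently
\begin{equation}\label{eq:generic}
\text{neither $\Psi$ nor $\rho$ is congruent to $1$ or to $\cyc$ modulo $\fQ$.}
\end{equation}
By Chebotarev's theorem we may therefore choose $\fa$ with $e\notin\fP$.
Let $E$ be the fraction field of $\RR/\fP$.
Then
\[
\Cok A\otimes E=H^2(K_\Sigma/K,\bT)\otimes E=X'\otimes E.
\]
Let $r$ be the dimension of this space, so that $\Ker(A\otimes E)$ has dimension $r+1$.
We shall construct the data of Lemma \ref{lem:minors} with $M_\infty\otimes E$ surjective.

Let $\widetilde K$ be obtained from $K^{\mathrm{ab}}$ by adjoining all $p$-power roots of elements of $K$, and put $\HH=G_{\widetilde K}$.

\begin{lem}\label{lem:gamma}
There are $\gamma_1,\dots,\gamma_r\in\HH$ such that, with $\Lambda=(c_j(\gamma_i))_{i,j}$:
\begin{itemize}
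\item[(a)] the classes $[\gamma_i]$ form a basis of $X'\otimes E$;
\item[(b)] $\Lambda$ maps $\Ker(A\otimes E)$ onto $E^r$;
\item[(c)] each $z(\gamma_i)$ is a non-zero-divisor of $\RR$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose that $\gamma_1,\dots,\gamma_{i-1}$ have been chosen, where $i\leq r$.
By counting dimensions, we find a non-zero linear map $\lambda\colon X'\to\RR/\fP$ that kills their classes, and a non-zero normalized cocycle $c\colon\Gal(K_\Sigma/K)\to\bT/\fP$ that vanishes on them.
Consider the following finitely many functions on $G_{L_\infty}$: the map $\gamma\mapsto\lambda([\gamma])$, the cocycle $c$, and the reductions of $z$ modulo the minimal primes.
It suffices to find $\gamma_i\in\HH$ at which none of them vanishes.

Each of them is a continuous homomorphism $f\colon G_{L_\infty}\to\RR/\fQ$, with $\fQ$ of height at most one.
It satisfies $f(g\gamma g^{-1})=\psi(g)f(\gamma)$ for $g\in G_K$, where $\psi$ is $\Psi$ or $\rho$.
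It is also non-zero.
For the cocycles, this is because a normalized cocycle of the abelian group $\GG$ satisfies $e\,c(g)=(\rho(g)-1)c(g_0)=0$.

The group $G_K$ acts trivially on $\Gal(K^{\mathrm{ab}}/L_\infty)$ and through $\cyc$ on $\Gal(\widetilde K/K^{\mathrm{ab}})$.
By \eqref{eq:generic}, $f$ is therefore non-zero on $G_{K^{\mathrm{ab}}}$, and then on $\HH$.
Thus $f(\HH)$ is a non-zero ideal of the domain $\RR/\fQ$, and so it is infinite.
The kernel of $f$ then has Haar measure zero in $\HH$, and finitely many such kernels cannot cover $\HH$.
\end{proof}

For now, fix $n\geq1$.
Put $F_n=K(\ff p^n)$ and $\RR_n=(\Z/p^n)[\Gal(F_n/K)]$.
Let $H_n$ be the maximal abelian extension of $F_n$ of exponent dividing $p^n$ inside $K_\Sigma$; it is finite over $K$.

\begin{lem}\label{lem:primes}
There are distinct primes $\qu_1,\dots,\qu_r$ not dividing $\ff p\fa$, a Frobenius $\varphi_i$ and a tame generator $\tau_i$ in a decomposition group at each $\qu_i$, and characters $\eta_i\colon G_K\to\Z/p^n$ unramified outside $\qu_i$, such that for all $i,j$,
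\[
\varphi_i|_{H_n}=\gamma_i|_{H_n},\qquad\eta_i(\tau_i)=1,\qquad\eta_j(\varphi_i)=0.
\]
\end{lem}

\begin{proof}
We proceed by induction on $i$.
Take a finite set $V$ of primes that generates the class group of $K$ and contains $\qu_1,\dots,\qu_{i-1}$.
Form the compositum of $H_n$, the fields cut out by $\eta_1,\dots,\eta_{i-1}$, and the field of $p^n$th roots of $V$-units.
Choose $\qu_i\notin V\cup\Sigma\cup\{\fa\}$, unramified in this compositum, with a Frobenius $\varphi_i$ that acts on it as $\gamma_i$ does.
Since $\gamma_i\in\HH$, we have $\eta_j(\varphi_i)=0$ for $j<i$ and $N(\qu_i)\equiv1\pmod{p^n}$, and all $V$-units are $p^n$th powers modulo $\qu_i$.

The id\`ele class group of $K$ is
\[
\Bigl(\C^\times\times\prod_{v\in V}K_v^\times\times\prod_{v\notin V}\OO_{K_v}^\times\Bigr)\Big/\OO_{K,V}^\times.
\]
So projection onto $(\OO_K/\qu_i)^\times/p^n\simeq\Z/p^n$ defines a character $\eta_i$.
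It is totally ramified at $\qu_i$, unramified elsewhere, and split at $V$.
Scale it so that $\eta_i(\tau_i)=1$, and multiply $\varphi_i$ by a power of $\tau_i$ so that $\eta_i(\varphi_i)=0$.
\end{proof}

\begin{lem}\label{lem:koly}
For $I\subset\{1,\dots,r\}$ there are normalized cocycles $\kappa_I\colon G_K\to\bT\otimes\RR_n$, unramified outside $\Sigma\cup\{\qu_i:i\in I\}$, such that $\kappa_\emptyset$ is the reduction of $z$ and
\[
\kappa_I(\tau_i)=\kappa_{I\setminus\{i\}}(\varphi_i),\qquad\kappa_I(\varphi_i)=0\qquad(i\in I).
\]
\end{lem}

\begin{proof}
Let $B_I=(\RR/p^n)[x_i:i\in I]/(x_i^3:i\in I)$.
Since $p\geq5$, we have $\sum_{0\leq j<p^n}(1-x_i)^j=0$ in $B_I$.
In particular $(1-x_i)^{p^n}=1$, so there is a character
\[
\rho_I=\rho\prod_{i\in I}(1-x_i)^{\eta_i}\colon G_K\to B_I^\times.
\]
Put $\ff_I=\ff\prod_{i\in I}\qu_i$.
The character $\cyc\rho_I^{-1}$ maps the Iwasawa algebra of $K(\ff_Ip^\infty)/K$ to $B_I$.
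Let $z_I$ be the image of $\theta_{\ff_I}^\natural$ under this map; it is a normalized cocycle for $\rho_I$.

Fix $i\in I$ and put $y_i=1-\Psi(\varphi_i)^{-1}$.
This is a non-zero-divisor in $\RR/p^n$, and it maps to zero in $\RR_n$.
By Lemma \ref{lem:primes}, $\rho_I(\tau_i)=1-x_i$ and $\rho_I(\varphi_i)=1-y_i$.
We claim that
\begin{equation}\label{eq:two}
z_I|_{x_i=0}=y_i\,z_{I\setminus\{i\}},\qquad y_i\,z_I(\tau_i)=x_i\,z_I(\varphi_i).
\end{equation}
The first identity is Theorem \ref{thm:units}(1).
For the second, consider the homomorphism $(z_I,\rho_I)\colon G_K\to B_I\rtimes B_I^\times$.
The image of inertia at $\qu_i$ is pro-$p$, and the image of $\tau_i$ has order dividing $p^n$ because the sum above vanishes.
As $N(\qu_i)\equiv1\pmod{p^n}$, the images of $\tau_i$ and $\varphi_i$ commute.
This is the second identity.

Let $\kappa_I\colon G_K\to\RR/p^n$ be the coefficient of $x_I=\prod_{j\in I}x_j$ in $z_I$.
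Take the coefficient of $x_I$ in the second identity and use the first.
This gives $y_i\kappa_I(\tau_i)=y_i\kappa_{I\setminus\{i\}}(\varphi_i)$, and we may cancel $y_i$.
Taking the coefficient of $x_ix_I$ instead shows that $y_i$ divides $\kappa_I(\varphi_i)$.

Now reduce the coefficients to $\RR_n$.
Both relations of the lemma follow.
By the first identity in \eqref{eq:two}, $z_I$ becomes divisible by $x_I$, so its lowest coefficient $\kappa_I$ becomes a cocycle for $\rho$.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{prop:int}]
Apply (C4) over $\RR_n$ with $Q=\{\qu_1,\dots,\qu_r\}$.
By \eqref{eq:P}, the same triangle holds for the normalized complexes.
Since the $\qu_i$ split completely in $F_n$, the normalized complex for $\Sigma\cup Q$ is represented by a matrix $\left(\begin{smallmatrix}A&A'_n\\0&0\end{smallmatrix}\right)$.
So the normalized cocycles $c\colon\Gal(K_{\Sigma\cup Q}/K)\to\bT\otimes\RR_n$ correspond to the pairs
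\[
(\xi,\nu)\in\RR_n^{d+1}\oplus\RR_n^r\qquad\text{with}\qquad A\xi+A'_n\nu=0.
\]
Here $\nu_i=c(\tau_i)$, and $c=\sum\xi_jc_j$ if $\nu=0$.
The matrix $A'_n$ induces the boundary map.
Hence its $i$th column maps, in $H^2(K_\Sigma/K,\bT)\otimes\RR_n$, to a unit multiple of the class of a prime above $\qu_i$.
By the choice of $\varphi_i$, this is a unit multiple of $[\gamma_i]$.

If $\nu=0$, then $c$ factors through $\Gal(H_n/K)$, so $c(\varphi_i)=(\Lambda\xi)_i$.
In general, $c(\varphi_i)-(\Lambda\xi)_i$ is therefore a linear function of $\nu$, defined on a submodule of $\RR_n^r$.
As $\RR_n$ is self-injective, there is a matrix $\Lambda'_n$ such that
\[
(c(\varphi_i))_i=\Lambda\xi+\Lambda'_n\nu\qquad\text{for all }c.
\]

Lemma \ref{lem:koly} says that $\kappa=\sum_It_I\kappa_I$ satisfies $\kappa(\tau_i)=t_i\,\kappa(\varphi_i)$ for every $i$.
In terms of the coordinate vector $k_n(t)$ of $\kappa$, this reads
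\[
\begin{pmatrix}A&A'_n\\-t\Lambda&1-t\Lambda'_n\end{pmatrix}k_n(t)=0,\qquad k_n(0)=(z,0).
\]

Now let $n$ vary.
Lift $A'_n$, $\Lambda'_n$, the coefficients of $k_n(t)$, and the units above to the compact ring $\RR=\varprojlim\RR_n$, and pass to a convergent subsequence.
The limits $A'$, $\Lambda'$, $k(t)$ satisfy the hypotheses of Lemma \ref{lem:minors} with $\alpha=eu$, by Lemma \ref{lem:gamma}(c).
The columns of $A'$ map to unit multiples of the $[\gamma_i]$, so $(A\ \,A')\otimes E$ is surjective by Lemma \ref{lem:gamma}(a).
By Lemma \ref{lem:gamma}(b), $M_\infty\otimes E$ is then surjective too.
Thus some entry of $b(M_\infty)$ lies outside $\fP$.
Since $eu\,b(M_\infty)$ is integral and $e\notin\fP$, we get $u\in\RR_\fP$.
\end{proof}

\subsection{The class number formula}

\begin{prop}\label{prop:unit}
$u\in\RR^\times$.
\end{prop}

\begin{proof}
Identify $\ol{\Q}_p$ with $\C$.
Let $F/K$ be a finite subextension of $L_\infty$ with group $G$, and let $A_F$ be the image of $A$ over $\Z_p[G]$.
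By \eqref{eq:P} and (C3), there is an exact sequence
\[
0\to\Ker A_F\to\Z_p\otimes\OO_{F,\Sigma}^\times\to\Z_p[G]/e\to\Cok A_F\to H^2(K_\Sigma/F,\Z_p(1))\to0,
\]
in which $\Z_p[G]/e$ is finite.
Write $\Ker$, $\Image$, $\Cok$ for the kernel, image and cokernel of $A_F\otimes\C$.
Dirichlet's map $x\mapsto\sum_w\log|x|_w\,w$ identifies $\Ker$ with the space of divisors of degree zero supported above $\Sigma\cup\{\infty\}$.
This space is an extension of $\C[G]$, the archimedean part, by $\C\otimes Z^0_\Sigma(F/K)=\Cok$.
Choosing $G$-equivariant splittings, we obtain an automorphism
\[
\C[G]^{d+1}\simeq\Image\oplus\Ker\simeq\Image\oplus\Cok\oplus\,\C[G]\simeq\C[G]^{d}\oplus\C[G].
\]
Let $\Delta(\chi)$ be its determinant on the $\chi$-component.
It does not depend on the splittings.
It is also unchanged when $F$ is enlarged, because Dirichlet's map carries the norm of units to the restriction of places.

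We compute $\prod_\chi\Delta(\chi)$ in $\Z_p$-bases.
Let $h_F$ and $\Reg_F$ be the class number and regulator of $\OO_{F,\Sigma}$, and let $w_F$ be its number of roots of unity.
Let $m$ be the index of $\Ker A_F$ in $\Z_p\otimes\OO_{F,\Sigma}^\times$.
Up to $p$-adic units, the lattice $\Ker A_F$ has regulator $m\Reg_F/w_F$, and the torsion subgroup of $\Cok A_F$ has order $h_F\,\#(\Z_p[G]/e)/m$.
The torsion-free quotient of $\Cok A_F$ is $Z^0_\Sigma(F/K)$, so the determinant is the product of these two numbers.
The class number formula \cite[Chapter I]{Tat84} now gives
\begin{equation}\label{eq:cnf}
\prod_{\chi\in\widehat G}\Delta(\chi)\sim\#(\Z_p[G]/e)\,\frac{h_F\Reg_F}{w_F}\sim\prod_{\chi\in\widehat G}\chi(e)L^*_\Sigma(\chi^{-1},0),
\end{equation}
where $L^*_\Sigma$ denotes the leading coefficient.

Suppose that $\chi$ is non-trivial on $\GG_v$ for every $v\in\Sigma$.
Then $L^*_\Sigma(\chi^{-1},0)=L'_\Sigma(\chi^{-1},0)$, and the $\chi$-component of $\Cok$ is zero.
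On this component the automorphism is $\xi\mapsto(A\xi,\ell(\xi))$, where $\ell$ extends the archimedean part of Dirichlet's map.
Expanding along the last row gives $\Delta(\chi)=\pm\ell(b(A))$.
Theorem \ref{thm:units}(2) gives $\ell(z)\sim\chi(e)^2L'_\Sigma(\chi^{-1},0)$.
So \eqref{eq:u} yields
\begin{equation}\label{eq:value}
\chi(u)\,\Delta(\chi)\sim\chi(e)L^*_\Sigma(\chi^{-1},0).
\end{equation}

Take $F=K(\ff p)(\mu_{p^n})$ and $F'=F(\mu_{p^{n+1}})$, with $n$ so large that $[F':F]=p$ and no prime above $\Sigma$ splits in $F'/F$.
Let $\Xi$ be the set of characters of $\Gal(F'/K)$ that are non-trivial on $\Gal(F'/F)$.
Then \eqref{eq:value} holds for all $\chi\in\Xi$.
Dividing \eqref{eq:cnf} for $F'$ by \eqref{eq:cnf} for $F$, we find that $\prod_{\chi\in\Xi}\chi(u)$ is a $p$-adic unit.
Each factor is integral by Proposition \ref{prop:int}, so each factor is a unit.

Every maximal ideal of $\RR$ is the kernel of the reduction of a character of $\Gal(K(\ff p)/K)$.
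Twisting by a suitable character of $p$-power order moves this character into $\Xi$ without changing its reduction.
Hence $u$ lies in no maximal ideal.
\end{proof}

Propositions \ref{prop:ratio} and \ref{prop:unit} prove Theorem \ref{thm:det}, and with it Theorems \ref{thm:B} and \ref{thm:A}.

\end{document}
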